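\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[te]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Products of contractive projections]{From cyclic to quasi-periodic and random products of contractive projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Bruck and Reich, cyclic products of contractive linear projections on a uniformly convex Banach space converge strongly. We show that this theorem extends neither to quasi-periodic orders nor to independent random orders, even for three projections on a uniformly convex and uniformly smooth renorming of Hilbert space. We also find where convergence breaks down. Consider the spaces of martingale type $2$ which, together with their duals, have a modulus of convexity of power type $q$. Quasi-periodic products converge in all these spaces if and only if $q=2$, and random products converge almost surely in all of them if and only if $q\le 1+\sqrt5$. In $L^p$, $1<p<\infty$, both kinds of products converge for arbitrary contractive projections.
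\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{vN}, von Neumann proved that a vector of a Hilbert space, projected alternately on two closed subspaces, converges in norm to its projection on their intersection. Halperin \cite{halperin} did the same for finitely many subspaces visited cyclically. More generally, given projections $P_1,\dots,P_N$ and a sequence of indices $(i_n)$, called the order, one may ask whether
\begin{align}
x_n=P_{i_n}\cdots P_{i_2}P_{i_1}x
\label{prod}
\end{align}
converges. For orthogonal projections, Amemiya and Ando \cite{AA} obtained weak convergence for every order. Norm convergence was disproved much later by Paszkiewicz \cite{pas}, and three projections are enough for this \cite{KM,KP}. In such examples some index has to be absent for longer and longer times. Indeed, Sakai \cite{sakai} proved norm convergence for quasi-periodic orders, in which every index recurs with bounded gaps. The size of the set of convergent orders, in measure and in category, is studied in \cite{melo,thimm}.

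In a Banach space the role of orthogonal projections is played by contractive linear projections. Bruck and Reich \cite{BR} extended Halperin's theorem to all uniformly convex spaces. There are similar results for averages of projections \cite{lapidus,reich} and for averages of their products \cite{BL}, and rates are available when the modulus of convexity is of power type \cite{BS}. All these results concern the powers of a single operator. For non-periodic orders the literature gives weak convergence (see Bruck \cite{bruck} and Dye, Khamsi and Reich \cite{DKR}), while norm convergence is obtained under further hypotheses on the projections, such as compactness \cite{DKR} or conditions on their angles \cite{opp}.

This leaves two questions which, as far as we know, have remained open. Does the theorem of Bruck and Reich hold for quasi-periodic orders, as it does in Hilbert space? Does it hold almost surely when the indices are drawn independently at random?

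We answer both questions in the negative and determine how much convexity restores convergence. Suppose that the moduli of convexity of $X$ and $X^*$ are of power types $q$ and $r$, respectively. Sakai's theorem turns out to hold in all such spaces only when $q=r=2$ (Theorems \ref{teqp} and \ref{teqpdiv}). Random orders behave better. If $X$ has martingale type $2$, for instance if it is isomorphic to a Hilbert space, then \eqref{prod} converges almost surely provided that
\begin{align}
\frac1q+\frac1{qr}+\frac1{r^2}\ \ge\ \frac12
\label{threshold}
\end{align}
(Theorem \ref{terand}). For $q\le r$ this condition is exact: whenever it fails, there are three projections on a renormed Hilbert space whose random products diverge almost surely (Theorem \ref{teranddiv}). For $q=r$ the critical exponent is $1+\sqrt5$. In Lebesgue spaces there is no threshold, and both convergence theorems hold for every $1<p<\infty$ (Theorem \ref{telp}).

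The counterexamples come from a renorming result (Proposition \ref{propnorm}). It shows that three contractive projections can imitate an evolution which switches between two unitary groups, at the price of a small loss of norm at each step. We then construct switched evolutions along which the total loss is small.

\section{Assumptions and preliminaries}

This section fixes the notation and collects the estimates common to all our convergence results. Scalars are real, except in Section \ref{seclp}. The letters $c,C$ denote positive constants that may change from line to line, and $r'=r/(r-1)$.

\subsection{Convexity, smoothness and type}

Let $2\le q<\infty$. We call a Banach space $X$ \emph{$q$-convex} if
\begin{align*}
1-\Big\|\frac{x+y}2\Big\|\ge c\|x-y\|^q,\qquad \|x\|,\|y\|\le1.
\end{align*}
This is equivalent (see \cite{BCL,pisier}) to the inequality
\begin{align}
\Big\|\frac{x+y}2\Big\|^q+c\|x-y\|^q\le\frac{\|x\|^q+\|y\|^q}2,\qquad x,y\in X,
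\label{qconv}
\end{align}
with another constant. By Lindenstrauss' duality formula \cite{lind}, $X^*$ is $r$-convex if and only if
\begin{align}
\|x+h\|+\|x-h\|\le2+C\|h\|^{r'}
\label{smooth}
\end{align}
for all unit vectors $x$ and all $h$ in a fixed neighbourhood of $0$. We write $X\in\cC(q,r)$ when $X$ is $q$-convex and $X^*$ is $r$-convex. Such a space is uniformly convex, uniformly smooth and reflexive. Throughout the paper $2\le q,r<\infty$ and
\begin{align*}
\theta:=\frac1q+\frac1r\in(0,1].
\end{align*}

The space $X$ has \emph{martingale type} $s\in(1,2]$ if $\E\|\sum_jd_j\|^s\le C\sum_j\E\|d_j\|^s$ for all finite $X$-valued martingale difference sequences. Every space isomorphic to a Hilbert space has martingale type $2$, and every $X\in\cC(q,r)$ has martingale type $r'$ \cite{pisier}.

\subsection{Assumptions}

Until the end of Section \ref{secconv} we work in the following setting.
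\begin{itemize}
\item[A1)] $X\in\cC(q,r)$.
\item[A2)] $P_1,\dots,P_N$ are contractive projections on $X$, that is, linear operators with $P_i^2=P_i$ and $\|P_i\|\le1$.
\end{itemize}
The sequence $x_n$ is given by \eqref{prod}, with $x_0=x$. The order $(i_n)$ is \emph{quasi-periodic}, with length $L$, if any $L$ consecutive terms contain all the indices. It is \emph{random} if the $i_n$ are independent and $\mathbb P(i_n=i)=\alpha_i>0$ for all $n$ and $i$. In much of the literature the word ``random'' stands for an arbitrary order; here it always has its probabilistic meaning.

If $P$ is a contractive projection, then $\|x+Px\|\ge\|P(x+Px)\|=2\|Px\|$. Hence \eqref{qconv} gives
\begin{align}
\|x-Px\|^q\le C\big(\|x\|^q-\|Px\|^q\big).
\label{step}
\end{align}
The same holds for $P^*$ on $X^*$, with $r$ in place of $q$.

\subsection{The mean operator}

Given positive weights $\alpha_i$ with sum one, put $T=\sum_i\alpha_iP_i$. For a random order we have $\E x_n=T^nx$. The convergence of $T^n$ is known \cite{reich}, but we need the following quantitative form.

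\begin{lem}
\label{lemmean}
For all $n\ge0$ and all $i$,
\begin{align}
\|T^n(I-T)\|\le C(n+1)^{-\theta},\qquad \|T^n(I-P_i)\|\le C(n+1)^{-\theta/r}.
\label{decay}
\end{align}
The powers $T^n$ converge strongly to a projection $Q$ onto $\bigcap_i\ran P_i$, and $QP_i=P_iQ=Q$.
\end{lem}

\begin{proof}
Since $\|Tx\|^q\le\sum_i\alpha_i\|P_ix\|^q$, inequality \eqref{step} and its dual version yield
\begin{align}
\sum_i\alpha_i\|(I-P_i)x\|^q&\le C\big(\|x\|^q-\|Tx\|^q\big),\label{en1}\\
\sum_i\alpha_i\|(I-P_i^*)\phi\|^r&\le C\big(\|\phi\|^r-\|T^*\phi\|^r\big).\label{en2}
\end{align}
Let $\|x\|,\|\phi\|\le1$. From $I-T=\sum_i\alpha_i(I-P_i)^2$ we obtain
\begin{align*}
(n+1)\ip{T^n(I-T)x}{\phi}=\sum_{l=0}^n\sum_i\alpha_i\big\langle (I-P_i)T^{n-l}x,\,(I-P_i^*)T^{*l}\phi\big\rangle .
\end{align*}
The right-hand sides of \eqref{en1} and \eqref{en2} telescope along the orbits of $T$ and $T^*$. By H\"older's inequality, the double sum is therefore at most $C(n+1)^{1-\theta}$. This is the first bound. Next, \eqref{en2} gives
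\begin{align*}
\|(I-P_i^*)T^{*n}\phi\|^r\le C\big(\|T^{*n}\phi\|^r-\|T^{*(n+1)}\phi\|^r\big)\le C\|T^n(I-T)\|,
\end{align*}
which proves the second one.

By the mean ergodic theorem, $X=\ker(I-T)\oplus\overline{\ran}(I-T)$. The first bound then shows that $T^n$ converges strongly to the projection $Q$ onto $\ker(I-T)$. This kernel equals $\bigcap_i\ran P_i$ by \eqref{en1}, so that $P_iQ=Q$. The second bound gives $Q(I-P_i)=0$.
\end{proof}

\begin{rem}
\label{remlimit}
Suppose that every index occurs infinitely often and that $x_n$ converges in norm. The limit lies in the range of every $P_i$, and $Qx_n=Qx$ for all $n$. Thus the only possible limit is $Qx$.
\end{rem}

\section{Convergence theorems}
\label{secconv}

We treat quasi-periodic orders in Section \ref{secqp} and random orders in Section \ref{secrand}. In Section \ref{seclp} both results are transferred from Hilbert space to $L^p$.

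\subsection{Quasi-periodic orders}
\label{secqp}

The next proof follows Sakai's strategy \cite{sakai}, with the duality map in place of the scalar product.

\begin{te}
\label{teqp}
If $X\in\cC(2,2)$ and the order is quasi-periodic, then $x_n$ converges in norm for every $x\in X$.
\end{te}

\begin{proof}
Let $Jy$ be the unique functional with $\|Jy\|=\|y\|$ and $\ip y{Jy}=\|y\|^2$. By uniqueness, $P_iy=y$ implies $P_i^*Jy=Jy$. Combining \eqref{qconv} with $\|\frac{x+y}2\|^2\ge\|y\|^2+\ip{x-y}{Jy}$, we get
\begin{align}
c\|x-y\|^2\le\|x\|^2-\|y\|^2-2\ip{x-y}{Jy}.
\label{strong}
\end{align}
Write the same inequality in $X^*$ for the pairs $(Jx,Jy)$ and $(Jy,Jx)$, and add. This gives $c\|Jx-Jy\|^2\le\ip{x-y}{Jx-Jy}$, so $J$ is Lipschitz.

Let $L$ be the length of the order and put $d_k=\sum_{j=k}^{k+L-1}\|x_{j+1}-x_j\|$. By \eqref{step}, $\sum_kd_k^2<\infty$. Given $m<n$, choose $l\in[m,n]$ for which $d_l$ is minimal. For $m\le k<n$ there is $l'\in(l,l+L]$ with $i_{l'}=i_{k+1}$. The vector $x_k-x_{k+1}$ lies in the kernel of $P_{i_{k+1}}$, and $x_{l'}$ lies in its range. Hence $\ip{x_k-x_{k+1}}{Jx_{l'}}=0$ and
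\begin{align*}
|\ip{x_k-x_{k+1}}{Jx_l}|=|\ip{x_k-x_{k+1}}{Jx_l-Jx_{l'}}|\le Cd_kd_l\le Cd_k^2.
\end{align*}
Now \eqref{strong} shows that, for $j=m$ and for $j=n$,
\begin{align*}
c\|x_j-x_l\|^2\le\|x_m\|^2-\|x_n\|^2+C\sum_{k\ge m}d_k^2 .
\end{align*}
Since $\|x_n\|$ is non-increasing, $(x_n)$ is a Cauchy sequence.
\end{proof}

\subsection{Random orders}
\label{secrand}

We compare $x_n$ with its expectation by a martingale decomposition. This is a standard device for random products (see, e.g., \cite{HNTW}), and in Hilbert space it is all that is needed. In general \eqref{step} controls only the $q$-th powers of the increments, and we make up for this with the second estimate in \eqref{decay}.

\begin{te}
\label{terand}
Let $X\in\cC(q,r)$ have martingale type $s$, and suppose that
\begin{align}
\frac1q+\frac\theta r\ge\frac1s.
\label{cond}
\end{align}
If the order is random, then for every $x\in X$ we have $\|x_n-Qx\|\to0$ almost surely.
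\end{te}

\begin{proof}
Subtracting $Qx$, we may assume $Qx=0$. Then $Qx_m=0$ for all $m$. As $\|x_n\|$ is non-increasing, it suffices to prove that $\E\|x_n\|^s\to0$.

Put $\eta_j=\max_i\|(I-P_i)x_j\|$ and $e_j=\E\eta_j^q$. Since $i_{j+1}$ is independent of $x_j$, \eqref{step} gives $e_j\le C(\E\|x_j\|^q-\E\|x_{j+1}\|^q)$. Thus $\sum_je_j<\infty$. The vectors
\begin{align*}
\xi_j=x_j-Tx_{j-1}=\sum_i\big(\alpha_i-\mathbf 1_{\{i_j=i\}}\big)(I-P_i)^2x_{j-1}
\end{align*}
are martingale differences, and for $n>m$
\begin{align*}
x_n-T^{n-m}x_m=\sum_{j=m+1}^nT^{n-j}\xi_j .
\end{align*}
By \eqref{decay}, $\|T^l\xi_j\|\le C(l+1)^{-\theta/r}\eta_{j-1}$. Let $\kappa=1-s/q\in[0,1)$. Condition \eqref{cond} says that $s\theta/r\ge\kappa$, and Jensen's inequality gives $\E\eta_j^s\le e_j^{1-\kappa}$. Hence, by the type inequality,
\begin{align*}
\E\|x_n-T^{n-m}x_m\|^s\le C\sum_{j=m}^{n-1}(n-j)^{-\kappa}e_j^{1-\kappa}.
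\end{align*}
We average over $n$ and use H\"older's inequality to find
\begin{align*}
\frac1L\sum_{n=m+1}^{m+L}\E\|x_n-T^{n-m}x_m\|^s\le CL^{-\kappa}\sum_{j=m}^{m+L-1}e_j^{1-\kappa}\le C\Big(\sum_{j\ge m}e_j\Big)^{1-\kappa}.
\end{align*}
For fixed $m$, Lemma \ref{lemmean} gives $\E\|T^{n-m}x_m\|^s\to0$. Letting $L\to\infty$, we obtain
\begin{align*}
\lim_{n\to\infty}\E\|x_n\|^s\le C\Big(\sum_{j\ge m}e_j\Big)^{1-\kappa}.
\end{align*}
The right-hand side tends to zero as $m\to\infty$.
\end{proof}

\begin{rem}
For $s=2$, condition \eqref{cond} is \eqref{threshold}. The choice $s=r'$ is always allowed. For example, it shows that random products converge almost surely in every $X\in\cC(q,q)$ with $q\le1+\sqrt3$, with no hypothesis on the type.
\end{rem}

\subsection{Lebesgue spaces}
\label{seclp}

Theorem \ref{terand} applies to $L^p$ only for $p$ in a neighbourhood of $2$. To reach all exponents we use the description of contractive projections due to Ando \cite{ando} (see \cite{BeLa} for general measures). If $(\Omega,\mu)$ is $\sigma$-finite, $1<p<\infty$ and $p\ne2$, then every contractive projection on real or complex $L^p(\mu)$ has the form
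\begin{align}
Pf=h\,\E_{|h|^p\mu}\big(f/h\,\big|\,\mathcal G\big)\ \text{ on }\{h\ne0\},\qquad Pf=0\ \text{ on }\{h=0\}.
\label{andoform}
\end{align}
Here $h\in L^p(\mu)$, $\mathcal G$ is a $\sigma$-algebra on $\{h\neq0\}$, and the conditional expectation refers to the finite measure $|h|^p\mu$. Such an operator need not be bounded on $L^2(\mu)$. We therefore let the weight $h$ vary with the exponent, as in Stein's interpolation of analytic families \cite{stein}.

\begin{te}
\label{telp}
Let $X=L^p(\mu)$, with $\mu$ $\sigma$-finite and $1<p<\infty$, and let $x\in X$. Then $x_n$ converges in norm for every quasi-periodic order, and almost surely for a random order.
\end{te}

\begin{proof}
For $p=2$ this follows from Theorems \ref{teqp} and \ref{terand}, since a complex Hilbert space can be regarded as a real one. Let $p\ne2$ and $x=f$, with $\|f\|_p=1$.

For $g\in L^p$ and $0<\re z<1$ put $g^z=\sgn(g)|g|^{pz}$. Represent $P_i$ by \eqref{andoform} with data $h_i,\mathcal G_i$. Define $P_i^z$ by the same formula, with $h_i^z$ in place of the multiplier and of the divisor $h_i$, and with the same measure $|h_i|^p\mu$. If $\re z=1/\rho$, multiplication by $h_i^z$ is an isometry from $L^\rho(|h_i|^p\mu)$ onto $L^\rho(\{h_i\ne0\},\mu)$. So $P_i^z$ is a contractive projection on complex $L^\rho(\mu)$. On the line $\re z=1/2$ it is an orthogonal projection, and it depends strongly continuously on $z$. Put
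\begin{align*}
x_n^{(z)}=P_{i_n}^z\cdots P_{i_1}^zf^z,\qquad\text{so that}\qquad x_n^{(1/p)}=x_n .
\end{align*}

Choose $p_0\in(1,\infty)$ and $\vartheta\in(0,1)$ with $1/p=(1-\vartheta)/p_0+\vartheta/2$. We use the following form of the three lines lemma \cite[Lemma 4.3.2]{BeLo}. There is a probability measure $\nu$ on the line $\re z=1/2$ such that
\begin{align}
|\varphi(1/p)|\le\Big(\sup_{\re z=1/p_0}|\varphi(z)|\Big)^{1-\vartheta}\Big(\int|\varphi|\,d\nu\Big)^{\vartheta}
\label{threelines}
\end{align}
for every function $\varphi$ which is bounded and continuous on the closed strip between the two lines and analytic inside. We claim that
\begin{align}
\|x_n-x_m\|_p\le2\Big(\int\|x_n^{(z)}-x_m^{(z)}\|_2\,\nu(dz)\Big)^{\vartheta}.
\label{interp}
\end{align}

Take sets $\Omega_l\uparrow\Omega$ of finite measure on which $|f|$ and all the $|h_i|$ have values in $\{0\}\cup[1/l,l]$, and let $\chi_l$ be their indicators. Replace, for the moment, $f$ by $\chi_lf$ and $P_i^z$ by $\chi_lP_i^z\chi_l$. Then $z\mapsto x_n^{(z)}$ is an entire $L^2(\Omega_l)$-valued function, bounded on the strip. For a simple function $g$ with $\|g\|_{p'}=1$, apply \eqref{threelines} to
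\begin{align*}
\varphi(z)=\int\big(x_n^{(z)}-x_m^{(z)}\big)\sgn(g)|g|^{p'(1-z)}\,d\mu .
\end{align*}
By H\"older's inequality, $|\varphi|\le2$ on $\re z=1/p_0$ and $|\varphi(z)|\le\|x_n^{(z)}-x_m^{(z)}\|_2$ on $\re z=1/2$. Taking the supremum over $g$ proves \eqref{interp} for the truncated objects. As $l\to\infty$, the truncated operators are contractions converging strongly to $P_i^z$, on $L^p$ for $z=1/p$ and on $L^2$ for $\re z=1/2$. Dominated convergence now gives \eqref{interp}.

By \eqref{interp} and dominated convergence, $(x_n)$ is a Cauchy sequence as soon as $x_n^{(z)}$ converges in $L^2$ for $\nu$-almost every $z$. For a quasi-periodic order this holds for every $z$ on the line, by the case $p=2$. For a random order it holds almost surely, by the case $p=2$ and Fubini's theorem.
\end{proof}

\section{Switched unitary evolutions as products of projections}
\label{secrenorm}

We now build the spaces for the counterexamples. Let $Y$ be a Hilbert space and let $D$ be a self-adjoint operator on $Y$ with $0\le D\le I$. Hilbert norms are denoted by $|\cdot|$. The number $\ip{Dy}y$ will measure the loss of norm in one step from the state $y$. The motions that can be obtained for this loss are described by
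\begin{align*}
\cA:=\big\{D^{1/r}KD^{1/q}:\ K\text{ is a bounded operator on }Y\big\}.
\end{align*}
Notice that $\cA$ is closed under sums and products.

\subsection{A renorming result}

The norm below is obtained from a maximum of convex functions, one for each projection. To make it smooth, we regularize the maximum by a strongly concave term in the weights, as in \cite{nesterov}. The strength of the regularization depends on the point, so that the projections remain exactly contractive.

\begin{prop}
\label{propnorm}
Let $U_{ji}$, $1\le i,j\le N$, be operators on $Y$ such that $U_{ii}=I$ and, for $i\ne j$,
\begin{align}
U_{ji}-I\in\cA,\qquad U_{ji}^*U_{ji}\le I-D,\qquad U_{ji}U_{ji}^*\le I-D.
\label{hypU}
\end{align}
Then there are a space $X\in\cC(q,r)$, isomorphic to $Y^{N+1}$, and linear contractions $\iota_i:Y\to X$ and $\pi_i:X\to Y$ with $\pi_j\iota_i=U_{ji}$. In particular, each $\iota_i$ is an isometry, $P_i=\iota_i\pi_i$ is a contractive projection, and
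\begin{align}
P_j\iota_i=\iota_jU_{ji}.
\label{intertw}
\end{align}
\end{prop}

\begin{proof}
In Steps 1--4 we assume $q\le r$. Write $U_{ji}=I+D^{1/r}K_{ji}D^{1/q}$, with $K_{ii}=0$. On the Hilbert space $H=Y\oplus Y^N$, whose elements are written $x=(y,f)$ with $f=(f_1,\dots,f_N)$, define
\begin{align*}
\pi_jx=y+D^{1/r}f_j,\qquad \iota_iy=\big(y,(K_{ji}D^{1/q}y)_{j=1}^N\big),\qquad P_i=\iota_i\pi_i.
\end{align*}
Then $\pi_j\iota_i=U_{ji}$. Consider the convex function
\begin{align*}
\Delta(x)=\ip{Dy}y+|f|^q .
\end{align*}
For $t\ge2$, the spectral theorem and H\"older's inequality give $|D^{1/t}y|\le\ip{Dy}y^{1/t}|y|^{1-2/t}$. Also $|x-P_ix|\le C(|f|+|D^{1/q}y|)$, because $P_i(y,0)=\iota_iy$. Therefore, on every bounded subset of $H$,
\begin{align}
|f|+|x-P_ix|\le C\Delta(x)^{1/q}\le C\Delta(x)^{1/r},\qquad |D^{1/r}y|\le C\Delta(x)^{1/r}.
\label{small}
\end{align}
This is the only place where $q\le r$ is used.

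Let $\Sigma$ be the simplex of probability vectors in $\mathbb R^N$. For a constant $\eta\in(0,1)$, to be fixed in Step 1, and for $w\in\Sigma$, put
\begin{align*}
F_i(x)&=|\pi_ix|^2+\eta|x-P_ix|^q,\\
F_w(x)&=\sum_iw_iF_i(x)+\eta(1-|w|^2)\Delta(x),\\
F(x)&=\max_{w\in\Sigma}F_w(x).
\end{align*}
These functions are even and convex, vanish at $0$, and are Lipschitz on bounded sets. Moreover $F\ge F_i$ for every $i$. Since $x=\iota_1\pi_1x+(x-P_1x)$, the set $\cB=\{F\le1\}$ is bounded. It is thus the unit ball of an equivalent norm $\|\cdot\|$ on $H$, and $F=1$ on the unit sphere. Let $X=(H,\|\cdot\|)$.

\smallskip
\emph{Step 1: contractivity.} Each $\pi_j$ is a contraction, because $|\pi_jx|^2\le F(x)$. Let $|y|\le1$ and $x=\iota_iy$. Then $\Delta(x)\le C\ip{Dy}y$ and $F_i(x)=|y|^2$. For $j\ne i$, \eqref{hypU} and \eqref{small} give
\begin{align*}
F_j(x)\le|y|^2-(1-C\eta)\ip{Dy}y .
\end{align*}
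Since $1-|w|^2\le1-w_i^2\le2(1-w_i)$, it follows that
\begin{align*}
F_w(x)\le|y|^2-(1-w_i)(1-C\eta)\ip{Dy}y,
\end{align*}
where $C$ does not depend on $\eta$. Fix $\eta$ with $C\eta\le1$. Then $F(\iota_iy)\le1$, so $\iota_i$ is a contraction. From now on constants may depend on $\eta$.

\smallskip
\emph{Step 2: convexity.} Let $x,\tilde x\in\cB$, $h=x-\tilde x$ and $m=(x+\tilde x)/2$. In a Hilbert space $|\frac{u+v}2|^t+|\frac{u-v}2|^t\le\frac12(|u|^t+|v|^t)$ for $t\ge2$. Hence
\begin{align*}
\frac{F_i(x)+F_i(\tilde x)}2-F_i(m)\ge\frac14|\pi_ih|^2+\eta2^{-q}|h-P_ih|^q\ge c|h|^q,
\end{align*}
where we used $|\pi_ih|\le2$ and $h=\iota_i\pi_ih+(h-P_ih)$. As $\Delta$ is convex, the same lower bound holds for every $F_w$. Thus $F(m)\le1-c|h|^q$. Write $m=\|m\|e$ with $\|e\|=1$. Then
\begin{align*}
c|h|^q\le F(e)-F(m)\le C(1-\|m\|),
\end{align*}
and $X$ is $q$-convex.

\smallskip
\emph{Step 3: smoothness of $F$.} Since $q\ge2$, the gradients $\nabla F_w$ are Lipschitz on bounded sets, uniformly in $w$. We have
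\begin{align*}
F_i(x)-|y|^2=2\ip{D^{1/r}y}{f_i}+|D^{1/r}f_i|^2+\eta|x-P_ix|^q .
\end{align*}
On $\cB$, the gradients of this function and of $\Delta$ are bounded by $C(|f|+|D^{1/r}y|+|x-P_ix|)$. By \eqref{small}, and because the weights sum to one,
\begin{align}
|\nabla F_v(x)-\nabla F_w(x)|\le C\Delta(x)^{1/r}|v-w|,\qquad x\in\cB,\quad v,w\in\Sigma .
\label{graddiff}
\end{align}
Fix $x$ with $\|x\|=1$. Choose $w\in\Sigma$ with $F_w(x)=F(x)=1$ and put $g=\nabla F_w(x)$. The map $v\mapsto F_v(x)$ is an affine function minus $\eta\Delta(x)|v|^2$, and $w$ maximizes it over the convex set $\Sigma$. Therefore
\begin{align}
F_v(x)\le1-\eta\Delta(x)|v-w|^2\le1-c\Delta(x)|v-w|^r ,
\label{concave}
\end{align}
where we used $r\ge2$ and $|v-w|\le\sqrt2$. Put $\zeta=\Delta(x)^{1/r}|v-w|$. For $|h|\le1$, \eqref{graddiff} and \eqref{concave} give
\begin{align*}
F_v(x+h)\le1+\ip gh+C\zeta|h|-c\zeta^r+C|h|^2 .
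\end{align*}
By Young's inequality, $C\zeta|h|-c\zeta^r$ is bounded by a constant multiple of $|h|^{r'}$. As $r'\le2$, maximizing over $v$ yields
\begin{align}
F(x+h)\le1+\ip gh+C|h|^{r'},\qquad |h|\le1.
\label{Fsmooth}
\end{align}

\smallskip
\emph{Step 4: smoothness of the norm.} Keep $x$ and $g$ as in Step 3. We have $|g|\le C$, and $\ip gx\ge F_w(x)-F_w(0)=1$ by convexity. For a constant $\Gamma\ge1$ put
\begin{align*}
t=\frac{\ip gh}{\ip gx}+\Gamma|h|^{r'},\qquad \tilde h=\frac{h-tx}{1+t},\qquad\text{so that}\qquad\frac{x+h}{1+t}=x+\tilde h .
\end{align*}
If $|h|$ is smaller than a constant depending on $\Gamma$ but not on $x$, then $|t|\le1/2$ and $|\tilde h|\le C|h|\le1$, with $C$ independent of $\Gamma$. In this case $\ip g{\tilde h}\le-\frac23\Gamma|h|^{r'}$. For $\Gamma$ large enough, \eqref{Fsmooth} gives $F(x+\tilde h)\le1$, that is, $\|x+h\|\le1+t$. Adding the inequalities for $h$ and $-h$, we obtain \eqref{smooth}. Hence $X\in\cC(q,r)$.

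\smallskip
\emph{Step 5: the case $q>r$.} The operators $\tilde U_{ji}=U_{ij}^*$ satisfy \eqref{hypU} with $q$ and $r$ exchanged. Steps 1--4 provide $\tilde X\in\cC(r,q)$ and contractions $\tilde\iota_i,\tilde\pi_i$ for them. Take $X=\tilde X^*$, $\iota_i=\tilde\pi_i^*$ and $\pi_i=\tilde\iota_i^{\,*}$. Then $X\in\cC(q,r)$ and $\pi_j\iota_i=(\tilde\pi_i\tilde\iota_j)^*=U_{ji}$.
\end{proof}

\subsection{Two modes of evolution}

From now on $N=3$, and the indices are the elements of $\mathbb Z_3$. Repeating an index has no effect on a product of projections, so what matters is whether each change of index is $+1$ or $-1$. We let this sign select one of two unitary groups. When the signs are random, this is a discrete-time random evolution in the sense of \cite{GH}.

Given signs $\varepsilon_n\in\{+1,-1\}$, bounded skew-adjoint operators $A_\pm$ and a vector $y\in Y$, define
\begin{align}
j_n=\varepsilon_1+\dots+\varepsilon_n\ (\mathrm{mod}\ 3),\qquad y_0=y,\qquad y_n=\exp(A_{\varepsilon_n})\,y_{n-1}.
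\label{evol}
\end{align}

\begin{lem}
\label{lemswitch}
Suppose that $D$ is injective and that $A_+,A_-\in\cA$ are skew-adjoint. Then there are a space $X\in\cC(q,r)$ isomorphic to $Y^4$, contractive projections $P_0,P_1,P_2$ on $X$ with $\bigcap_i\ran P_i=\{0\}$, and a linear map $R:Y\to\ran P_0$ with the following property. For every sequence of signs, every unit vector $y\in Y$ and every $n$,
\begin{align}
\|P_{j_n}\cdots P_{j_1}Ry\|\ \ge\ 1-\Big(\sum_{m\ge0}\ip{Dy_m}{y_m}\Big)^{1/2}.
\label{lower}
\end{align}
\end{lem}

\begin{proof}
Put $M=(I-D)^{1/2}$ and $U_\pm=M\exp(A_\pm)M$. Since $\theta\le1$, we have $M-I=-D(I+M)^{-1}\in\cA$. If $A_\pm=D^{1/r}KD^{1/q}$, then
\begin{align*}
\exp(A_\pm)-I=D^{1/r}\Big(K\sum_{n\ge1}\frac{(D^\theta K)^{n-1}}{n!}\Big)D^{1/q}\in\cA .
\end{align*}
Hence $U_\pm-I\in\cA$. Both $U_\pm^*U_\pm$ and $U_\pm U_\pm^*$ are at most $M^2=I-D$. Apply Proposition \ref{propnorm} with $U_{i\pm1,i}=U_\pm$, and put $R=\iota_0M$. A vector lying in all three ranges has the form $\iota_0z$, and $|U_+z|=|z|$ by \eqref{intertw}. Then $\ip{Dz}z=0$, and so $z=0$.

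Let $z_0=y$ and $z_n=\exp(A_{\varepsilon_n})(I-D)z_{n-1}$. By \eqref{intertw}, $P_{j_n}\cdots P_{j_1}Ry=\iota_{j_n}Mz_n$. Moreover
\begin{align*}
|z_{n+1}|^2\le|Mz_n|^2=|z_n|^2-\ip{Dz_n}{z_n}.
\end{align*}
Thus the left-hand side of \eqref{lower} is at least $|z_{n+1}|$, and $\sum_m\ip{Dz_m}{z_m}\le1$. Since $\exp(A_\pm)$ preserves scalar products,
\begin{align*}
|z_{n+1}|\ge\ip{z_{n+1}}{y_{n+1}}=1-\sum_{m=0}^n\ip{Dz_m}{y_m}.
\end{align*}
The Cauchy--Schwarz inequality now gives \eqref{lower}.
\end{proof}

By Remark \ref{remlimit}, if every index occurs infinitely often, the only possible limit of these products is $0$. To obtain divergence it is therefore enough to make the sum in \eqref{lower} smaller than $1$.

\section{Divergent products and critical exponents}

In this section $t_k=\tau2^{-k}$ for $k\ge0$, where $\tau\in(0,1)$ is a small parameter.

\subsection{Cyclic orders with reversals}

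We move a unit vector through infinitely many quarter turns in successive coordinate planes, as in the examples of Hundal \cite{hundal} and Paszkiewicz \cite{pas}. The order will simply run around $\mathbb Z_3$ and change direction from time to time.

\begin{te}
\label{teqpdiv}
Let $(q,r)\ne(2,2)$. There are a space $X\in\cC(q,r)$ isomorphic to $\ell^2$, three contractive projections on $X$, a vector $x\in X$ and a quasi-periodic order of length $4$ for which $x_n$ does not converge in norm.
\end{te}

\begin{proof}
Here $\theta<1$. Let $(e_k)_{k\ge0}$ be an orthonormal basis of $Y$, let $De_k=t_ke_k$, and put $n_k=\lceil t_k^{-\theta}\rceil\ge2$. Define $A_k$ by
\begin{align*}
A_ke_k=\frac\pi{2n_k}e_{k+1},\qquad A_ke_{k+1}=-\frac\pi{2n_k}e_k,\qquad A_ke_l=0\quad(l\ne k,k+1).
\end{align*}
Let $A_+$ be the sum of the $A_k$ over even $k$, and $A_-$ the sum over odd $k$. These operators are skew-adjoint. The matrices of $D^{-1/r}A_\pm D^{-1/q}$ are tridiagonal, with entries bounded by $\frac\pi2t_k^\theta t_{k+1}^{-\theta}\le\pi$. Hence $A_\pm\in\cA$.

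Take $n_0$ plus signs, then $n_1$ minus signs, then $n_2$ plus signs, and so on. Start \eqref{evol} at $y=e_0$. During the run with number $k$, the vector $y_m$ turns from $e_k$ to $e_{k+1}$ in the plane spanned by them. Therefore
\begin{align*}
\sum_{m\ge0}\ip{Dy_m}{y_m}\le\sum_{k\ge0}n_kt_k\le2\sum_{k\ge0}t_k^{1-\theta}<1
\end{align*}
if $\tau$ is small. Every run has at least two signs, so among any three consecutive signs two adjacent ones agree. It follows that any four consecutive terms of $(j_n)$ contain all three indices. Lemma \ref{lemswitch} gives the result, with $x=Re_0$ and $i_n=j_n$.
\end{proof}

\subsection{A random evolution with small total loss}
\label{seclyap}

Now let the signs be independent and fair. In this subsection we assume
\begin{align}
q\le r,\qquad\frac1q+\frac\theta r<\frac12 .
\label{fail}
\end{align}
Since $2/q\ge\theta$, we have $\theta<2(1/q+\theta/r)<1$. So we can choose $\sigma$ slightly larger than $\theta$, and then $\gamma>0$, such that
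\begin{align}
\beta:=\frac1q+\frac\sigma r\qquad\text{satisfies}\qquad\theta+2\gamma<\sigma<2\beta<1-\gamma .
\label{expo}
\end{align}
In particular $\sigma<1$, $\gamma<1$ and $\beta<\theta$.

On $\ell^2$, with basis $(e_m)_{m\ge1}$, consider the isometries $Se_m=e_{2m}$ and $Ve_m=e_{2m-1}$, and the orthogonal projection
\begin{align*}
E=VV^*=I-SS^*.
\end{align*}
Let $Y$ be the orthogonal sum of copies of $\ell^2$ indexed by $k\ge0$. We call them levels, and write $y(k)$ for the components of $y\in Y$. The operators $S$ and $E$ act on each level, and $\Lambda$ denotes multiplication by $t_k$ on level $k$. Define
\begin{align*}
D&=\Lambda(I-E)+\Lambda^\sigma E,\\
A&=\Lambda^\theta(S-S^*),\\
(By)(k)&=t_{k-1}^\beta Vy(k-1)-t_k^\beta V^*y(k+1),
\end{align*}
where the first term of $(By)(k)$ is absent for $k=0$. The operator $D$ is injective and $\Lambda\le D\le I$. The two modes of evolution are the skew-adjoint operators
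\begin{align*}
A_\pm=A\pm B .
\end{align*}

\begin{rem}
The following heuristic explains these choices; it is not used in the proofs. On a level with parameter $t$, a typical step loses about $t$. The noise $\pm B$ carries the vector to the next level in about $t^{-2\beta}$ steps, so the loss is small when $2\beta<1$. The vector enters the next level through the range of $E$, where a step loses the larger amount $t^\sigma$. This larger loss is what permits a coupling as strong as $t^\beta$. The drift $A$ clears the entrance in about $t^{-\theta}$ steps, so this second loss is small when $\sigma>\theta$.
\end{rem}

\begin{lem}
\label{lemfactor}
The operators $A_\pm$ belong to $\cA$.
\end{lem}

\begin{proof}
Let $D_k$ be the restriction of $D$ to level $k$. Then $D_k\ge t_kI$ and $D_kV=t_k^\sigma V$. The block matrix of $D^{-1/r}A_\pm D^{-1/q}$ is tridiagonal, and its diagonal blocks have norm at most $2$. The blocks in positions $(k+1,k)$ and $(k,k+1)$ have norm at most
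\begin{align*}
t_{k+1}^{-\sigma/r}\,t_k^\beta\, t_k^{-1/q}=2^{\sigma/r}
\qquad\text{and}\qquad
t_k^{-1/r}\,t_k^\beta\, t_{k+1}^{-\sigma/q}=2^{\sigma/q}\,t_k^{(1-\sigma)(1/q-1/r)},
\end{align*}
respectively. Both numbers are at most $2$, because $q\le r$. So the matrix defines a bounded operator.
\end{proof}

We bound the total loss with a quadratic Lyapunov function. It consists of a main term and a small corrector, as in the perturbed test function method \cite{PSV}. The corrector has a commutator of one sign with $A$, an idea from the theory of smooth operators \cite{kato}.

\begin{prop}
\label{proploss}
If $\tau$ is small enough, then for every $y\in Y$ the evolution \eqref{evol} with independent fair signs satisfies
\begin{align}
\E\sum_{m\ge0}\ip{Dy_m}{y_m}\le2\ip{\Lambda^\gamma y}y .
\label{totalloss}
\end{align}
\end{prop}

\begin{proof}
In this proof the constants do not depend on $\tau$. For a bounded self-adjoint operator $W$ put
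\begin{align*}
\Phi(W)=\frac12\big(e^{-A_+}We^{A_+}+e^{-A_-}We^{A_-}\big),
\end{align*}
so that $\E\ip{Wy_{m+1}}{y_{m+1}}=\E\ip{\Phi(W)y_m}{y_m}$. Let
\begin{align*}
G=G_0+G_1,\qquad G_0=\Lambda^\gamma,\qquad G_1=-\Lambda^{2\gamma}(S+S^*).
\end{align*}
For small $\tau$ we have $0\le G\le2\Lambda^\gamma$. Hence \eqref{totalloss} follows by telescoping once we prove
\begin{align}
\Phi(G)-G\le-D.
\label{lyap}
\end{align}

\emph{Taylor remainders.} Say that an operator $W$ has weight $\alpha\ge0$ if its blocks satisfy $W_{kl}=0$ for $|k-l|>C$ and $\|W_{kl}\|\le Ct_k^\alpha$. Weights add under products. Since $\beta<\theta$, the operators $A_\pm$ have weight $\beta$. If $W$ has weight $\alpha$, then $|\ip{Wy}y|\le C|\Lambda^{\alpha/2}y|^2$. Also $\Lambda^{\alpha/2}A_\pm=\tilde A_\pm\Lambda^{\alpha/2}$ with $\|\tilde A_\pm\|\le C$, and consequently
\begin{align*}
|\Lambda^{\alpha/2}e^{\lambda A_\pm}y|\le C|\Lambda^{\alpha/2}y|,\qquad0\le\lambda\le1.
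\end{align*}
The $n$-th derivative of $\lambda\mapsto e^{-\lambda A_\pm}We^{\lambda A_\pm}$ is $e^{-\lambda A_\pm}W_ne^{\lambda A_\pm}$, where $W_0=W$ and $W_{n+1}=[W_n,A_\pm]$. If $W$ is self-adjoint of weight $\alpha$, then $W_n$ is self-adjoint of weight $\alpha+n\beta$. Taylor's formula thus gives
\begin{align}
e^{-A_\pm}We^{A_\pm}\le\sum_{l<n}\frac{W_l}{l!}+C\Lambda^{\alpha+n\beta}.
\label{taylor}
\end{align}

\emph{The main term.} We use \eqref{taylor} with $n=3$. Since $G_0$ commutes with $A$, averaging over the sign leaves
\begin{align}
\Phi(G_0)-G_0\le\tfrac12[[G_0,B],B]+C\Lambda^{\gamma+3\beta}.
\label{main1}
\end{align}
Put $u_k=t_{k-1}^\beta Vy(k-1)$, with $u_0=0$, and $v_k=t_k^\beta V^*y(k+1)$. Then
\begin{align*}
(By)(k)=u_k-v_k,\qquad([G_0,B]y)(k)=-(1-2^{-\gamma})\,t_k^\gamma\,(2^\gamma u_k+v_k).
\end{align*}
As $[G_0,B]$ is self-adjoint and $B$ is skew-adjoint,
\begin{align*}
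\tfrac12\ip{[[G_0,B],B]y}y&=\ip{By}{[G_0,B]y}\\
&=(1-2^{-\gamma})\sum_kt_k^\gamma\big(-2^\gamma|u_k|^2+(2^\gamma-1)\ip{u_k}{v_k}+|v_k|^2\big)\\
&\le(1-2^{-\gamma})\sum_kt_k^\gamma\big(-|u_k|^2+2|v_k|^2\big).
\end{align*}
Here $|u_{k+1}|=t_k^\beta|y(k)|$ and $|v_k|=t_k^\beta|Ey(k+1)|$. Inserting this in \eqref{main1}, we get
\begin{align}
\Phi(G_0)-G_0\le-c\Lambda^{\gamma+2\beta}+C\Lambda^{\gamma+2\beta}E+C\Lambda^{\gamma+3\beta}.
\label{main2}
\end{align}

\emph{The corrector.} We have $[S+S^*,S-S^*]=2(S^*S-SS^*)=2E$. So \eqref{taylor} with $n=2$ gives
\begin{align}
\Phi(G_1)-G_1\le[G_1,A]+C\Lambda^{2\gamma+2\beta}=-2\Lambda^{2\gamma+\theta}E+C\Lambda^{2\gamma+2\beta}.
\label{corr}
\end{align}

\emph{Conclusion.} By \eqref{expo}, $2\beta-\gamma-\theta>0$. Adding \eqref{main2} and \eqref{corr}, and using $\Lambda\le\tau I$, we obtain
\begin{align*}
\Phi(G)-G\le-\big(c-C\tau^\beta-C\tau^\gamma\big)\Lambda^{\gamma+2\beta}-\big(2-C\tau^{2\beta-\gamma-\theta}\big)\Lambda^{2\gamma+\theta}E .
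\end{align*}
Since $\gamma+2\beta<1$ and $2\gamma+\theta<\sigma$, for small $\tau$ the right-hand side is at most $-\Lambda-\Lambda^\sigma E\le-D$. This proves \eqref{lyap}.
\end{proof}

\subsection{Almost sure divergence}

We can now transfer the last estimate to products of projections.

\begin{te}
\label{teranddiv}
Suppose that
\begin{align}
\frac1{\min(q,r)}+\frac\theta{\max(q,r)}<\frac12 .
\label{divcond}
\end{align}
Then there are a space $X\in\cC(q,r)$ isomorphic to $\ell^2$, three contractive projections on $X$ and a dense set of vectors $x\in X$ with the following property. If the indices $i_n$ are independent and uniformly distributed, then almost surely $x_n$ does not converge in norm.
\end{te}

\begin{proof}
Carry out the construction of Section \ref{seclyap} for the pair $(\min(q,r),\max(q,r))$, which satisfies \eqref{fail}. Since $A_\pm$ are skew-adjoint, taking adjoints exchanges $q$ and $r$ in the factorization of Lemma \ref{lemfactor}. So $A_\pm\in\cA$ for the given pair $(q,r)$ in either case. Let $X$, $P_i$ and $R$ be given by Lemma \ref{lemswitch}.

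For a sequence of indices $\omega=(i_n)$, put $X_\omega=\{x\in X:x_n\to0\}$. This is a closed subspace, because the products are contractions. Almost surely every index occurs infinitely often, and then $x_n$ converges only if $x\in X_\omega$.

Put $i_0=0$ and delete from $(i_n)$ every term equal to the preceding one. What remains is a sequence $(j_n)$ as in \eqref{evol}, with independent fair signs. If $x\in\ran P_0$, the deleted terms only repeat values of $x_n$. Let $y$ be a unit vector on level $k$. By \eqref{lower}, \eqref{totalloss} and Markov's inequality,
\begin{align*}
\mathbb P(X_\omega=X)\le\mathbb P(Ry\in X_\omega)\le\mathbb P\Big(\sum_{m\ge0}\ip{Dy_m}{y_m}\ge1\Big)\le2t_k^\gamma .
\end{align*}
Letting $k\to\infty$, we see that $X_\omega\ne X$ almost surely.

It remains to choose $x$ independently of $\omega$. Let $\xi$ be a centred Gaussian vector in $X$ whose law has full support, independent of $\omega$. A proper closed subspace is annihilated by some non-zero functional, and this functional of $\xi$ is a non-degenerate normal variable. Hence $\xi\notin X_\omega$ almost surely. By Fubini's theorem, $\mathbb P(x\in X_\omega)=0$ for almost every $x$ with respect to the law of $\xi$. Such vectors are dense in $X$.
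\end{proof}

Putting together Theorems \ref{teqp}, \ref{terand}, \ref{teqpdiv} and \ref{teranddiv}, we obtain the critical exponents.

\begin{te}
\label{tefinal}
Let $2\le q,r<\infty$. In the following statements, convergence means norm convergence of \eqref{prod} for every finite family of contractive projections and every initial vector.
\begin{enumerate}
\item Quasi-periodic products converge in every $X\in\cC(q,r)$ if and only if $q=r=2$.
\item Let $q\le r$. Random products converge almost surely in every $X\in\cC(q,r)$ of martingale type $2$ if and only if
\begin{align*}
\frac1q+\frac1{qr}+\frac1{r^2}\ge\frac12 .
\end{align*}
For $q=r$ this means $q\le1+\sqrt5$.
\end{enumerate}
Both equivalences remain true if only equivalent norms on $\ell^2$ and families of three projections are considered.
\end{te}

\begin{rem}
Three projections are necessary in the counterexamples. With two projections, an order containing both indices infinitely often reduces to the alternating one, and the theorem of Bruck and Reich \cite{BR} applies.
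\end{rem}

\begin{rem}
For $q>r$ our results on random orders leave a gap. In spaces of martingale type $2$ we have convergence when $1/q+\theta/r\ge1/2$ and a counterexample when $1/r+\theta/q<1/2$, and we do not know what happens in between. We also do not know whether \eqref{cond} is sharp for $s<2$.
\end{rem}

\end{document}
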